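\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[section]
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]}{\end{proof}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Nowhere-zero $3$-flows in graphs with\\ no edge-cut of size six, seven or eight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tutte conjectured that $4$-edge-connectivity guarantees a nowhere-zero $3$-flow. J.~Li and X.~Li recently verified this for graphs with no edge-cut of any size from $6$ to $20$, and for essentially $23$-edge-connected graphs. We show that it suffices to forbid edge-cuts of the three sizes $6$, $7$ and $8$. It also suffices to forbid essential edge-cuts of sizes $7$ to $10$, so the conjecture holds for essentially $11$-edge-connected graphs. For such graphs we further determine how many vertices of degree $3$ can be allowed: for every $k\ge 11$, a $2$-edge-connected, essentially $k$-edge-connected graph with at most $k-2$ vertices of degree $3$ has a nowhere-zero $3$-flow, and the bound $k-2$ is best possible. The proofs combine edge splitting with recent theorems of Jafari on modular orientations.
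\end{abstract}

\section{Introduction}

All graphs considered here are finite. Parallel edges are allowed and loops are not. A \emph{nowhere-zero $3$-flow} of a graph $G$ is an orientation together with edge values in $\{1,2\}$ such that inflow equals outflow at each vertex. A \emph{$\Z_3$-boundary} is a map $\beta:V(G)\to\Z_3$ whose values sum to zero, and a \emph{$\beta$-orientation} is an orientation satisfying
\[
 d^+(v)-d^-(v)\equiv\beta(v)\pmod 3\qquad\text{for all }v\in V(G).
\]
For $\beta=0$ this is a \emph{modulo $3$-orientation}, whose existence is equivalent to that of a nowhere-zero $3$-flow (see \cite{LTWZ}). Following \cite{JLPT}, we call $G$ \emph{$\Z_3$-connected} if it has a $\beta$-orientation for every $\Z_3$-boundary $\beta$.

As in \cite{LiLi}, an \emph{edge-cut} of a connected graph means a bond, that is, the set of edges between a nonempty proper vertex set and its complement when both of these \emph{shores} induce connected subgraphs. It is \emph{essential} if each shore contains an edge, or equivalently has at least two vertices. A graph is \emph{essentially $k$-edge-connected} if all its essential edge-cuts have size at least $k$.

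\begin{conjecture}[Tutte's $3$-flow conjecture]\label{conj:tutte}
If $G$ is $4$-edge-connected, then $G$ has a nowhere-zero $3$-flow.
\end{conjecture}

By a reduction of Kochol \cite{Kochol}, it would be enough to treat $5$-edge-connected graphs. Thomassen \cite{Thomassen} obtained the conclusion under $8$-edge-connectivity, and Lov\'asz, Thomassen, Wu and Zhang lowered this to $6$.

\begin{theorem}[Lov\'asz--Thomassen--Wu--Zhang \cite{LTWZ}]\label{thm:ltwz}
All $6$-edge-connected graphs are $\Z_3$-connected.
\end{theorem}

They also proved Conjecture~\ref{conj:tutte} for graphs with no edge-cut of size $5$. Han, Lai and Li \cite{HLL} allowed vertices of degree $5$, and proved it for $5$-edge-connected, essentially $23$-edge-connected graphs. Li and Li then asked what happens when edge-cuts of sizes $4$ and $5$ are unrestricted and an interval of larger sizes is forbidden. The main text of their paper gives the following theorem with the constants $40$ and $41$, and its appendix gives the form below.

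\begin{theorem}[Li--Li \cite{LiLi}]\label{thm:lili}
A $4$-edge-connected graph has a nowhere-zero $3$-flow if it has no edge-cut of any size from $6$ to $20$, or if it is essentially $23$-edge-connected.
\end{theorem}

They also showed that it suffices to forbid essential edge-cuts of sizes $6$ to $40$. Since then, Jafari \cite{Jafari}, building on a method of Alon, Buci\'c and Davies, has proved that three edge-disjoint spanning trees force $\Z_3$-connectivity. Combined with a tree-packing theorem of Lai and Li \cite{LaiLi}, this replaces $23$ by $14$ in Theorem~\ref{thm:lili}, and by $11$ if the graph is $5$-edge-connected. These are the best bounds on the essential edge-connectivity that we know of.

Our first result shortens the forbidden interval to three sizes.

\begin{theorem}\label{thm:678}
Every $4$-edge-connected graph with no edge-cut of size $6$, $7$ or $8$ has a nowhere-zero $3$-flow.
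\end{theorem}

The second result restricts only essential edge-cuts, and it allows those of size $6$.

\begin{theorem}\label{thm:essential}
Every $4$-edge-connected graph with no essential edge-cut of size $7$, $8$, $9$ or $10$ has a nowhere-zero $3$-flow. In particular, Conjecture~\ref{conj:tutte} holds for essentially $11$-edge-connected graphs.
\end{theorem}

Essential edge-connectivity alone does not force a flow. Let $K_{3,t}^+$, where $t\ge4$, be the graph $K_{3,t}$ with one edge added inside the class of size three. It is $3$-edge-connected and essentially $(t+1)$-edge-connected, and it has no nowhere-zero $3$-flow (see \cite{LiLi,LMSWW}). Thus an essentially $k$-edge-connected graph with $k-1$ vertices of degree $3$ may fail to have such a flow. We show that, for $k\ge11$, no bridgeless example has fewer.

\begin{theorem}\label{thm:cubic}
Let $k\ge 11$. Every $2$-edge-connected, essentially $k$-edge-connected graph with at most $k-2$ vertices of degree $3$ has a nowhere-zero $3$-flow. For each $k$, the bound $k-2$ is best possible.
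\end{theorem}

Theorems~\ref{thm:678} and~\ref{thm:essential} come from one statement about how a $5$-edge-cut meets other small cuts. Write $d(X)$ for the number of edges with exactly one end in $X$. A \emph{bad pair} is a pair $(X,Y)$ of disjoint nonempty vertex sets such that
\[
 d(X)=5,\qquad d(Y)\le 7,\qquad d(X\cup Y)\ge7,
\]
and $X\cup Y$ is a shore of an essential edge-cut. A $\Z_3$-boundary $\beta$ is \emph{admissible} if $\sum_{v\in X}\beta(v)=0$ whenever $d(X)=4$.

\begin{theorem}\label{thm:structure}
Let $G$ be a $4$-edge-connected graph with no bad pair. Then $G$ has a $\beta$-orientation for every admissible $\Z_3$-boundary $\beta$. In particular, $G$ has a nowhere-zero $3$-flow, and $G$ is $\Z_3$-connected if it is $5$-edge-connected.
\end{theorem}

This also contains the case of Conjecture~\ref{conj:tutte} without $5$-edge-cuts. We prove it in a rooted form. A \emph{preorientation} at a vertex $z$ assigns a direction to each edge at $z$, and it is \emph{valid} for $\beta$ if $d^+(z)-d^-(z)\equiv\beta(z)\pmod3$.

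\begin{theorem}[Extension Theorem]\label{thm:extension}
Let $G$ be a $4$-edge-connected graph with no bad pair, let $\beta$ be an admissible $\Z_3$-boundary, and let $z$ be a vertex of degree $4$ or $5$. Then every preorientation at $z$ that is valid for $\beta$ extends to a $\beta$-orientation of $G$.
\end{theorem}

The plan of contracting across small cuts, removing the vertices of degree $4$ and packing spanning trees is taken from the appendix of \cite{LiLi}, and much of the numerical gain comes from Jafari's theorem. In our setting, however, the vertices of degree $4$ may be adjacent, and a set next to a vertex of degree $5$ needs a larger cut than other sets do. We record these unequal requirements in a digraph with ten arcs for each edge of $G$. We split off the vertices of degree $4$ in this digraph, solve an orientation problem modulo $30$, and round the solution to an orientation of $G$.

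Section~\ref{sec:prelim} gathers the tools and derives Theorems~\ref{thm:678}, \ref{thm:essential} and~\ref{thm:structure} from the Extension Theorem, which is proved in Section~\ref{sec:extension}. Theorem~\ref{thm:cubic} is proved in Section~\ref{sec:cubic}, and Section~\ref{sec:remarks} describes what remains open. Appendix~\ref{app} contains a short proof of Jafari's spanning tree theorem.

\section{Preliminaries}\label{sec:prelim}

We write $X^c$ for the complement of a vertex set $X$. For disjoint sets $X$ and $Y$, we write $e(X,Y)$ for the number of edges between them; in a digraph, arcs in both directions are counted. The graph $G/X$ arises by identifying $X$ to one vertex and discarding loops. A $\Z_3$-boundary of $G$ induces one of $G/X$, whose value at the new vertex is the sum of the values on $X$. The minimum number of edges separating $u$ from $v$ in $G$ is denoted by $\lambda_G(u,v)$.

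\subsection{Tools}

\begin{proposition}\label{prop:basic}
Let $G$ be a connected graph and let $\varnothing\ne X\subsetneq V(G)$.
\begin{enumerate}[(i)]
\item If $G$ is $t$-edge-connected and $d(X)<2t$, then $G[X]$ and $G[X^c]$ are connected.
\item If $G[X]$ is connected, then each of the following properties passes from $G$ to $G/X$: being $t$-edge-connected, being essentially $k$-edge-connected, and having no bad pair. Moreover, an admissible boundary induces an admissible boundary.
\item If $X=\{u,v\}$ and $e(u,v)\ge2$, then every orientation of $G/X$ with the boundary induced by $\beta$ extends to a $\beta$-orientation of $G$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), each component of $G[X]$ or $G[X^c]$ accounts for at least $t$ of the $d(X)$ edges. For (ii), the preimage in $G$ of a vertex set of $G/X$ has the same value of $d$ and the same boundary sum, has at least as many vertices, and is connected if the set is. For (iii), a sum of two or more terms $\pm1$ can take any value modulo $3$. So we can orient the edges between $u$ and $v$ to satisfy the condition at $u$, and the condition at $v$ then follows.
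\end{proof}

We use two classical theorems.

\begin{theorem}[Nash-Williams \cite{NW}, Tutte \cite{Tutte}]\label{thm:nwt}
A graph has $q$ edge-disjoint spanning trees if and only if, for every partition $\mathcal P$ of its vertex set, at least $q(|\mathcal P|-1)$ edges join different parts.
\end{theorem}

\begin{theorem}[Hakimi \cite{Hakimi}]\label{thm:hakimi}
Let $H$ be a graph and let $m:V(H)\to\Z$. Then $H$ has an orientation with $d^+(v)=m(v)$ for all $v$ if and only if $\sum_{v\in X}m(v)\ge|E(H[X])|$ for all $X\subseteq V(H)$, with equality for $X=V(H)$.
\end{theorem}

The next theorem is the main external ingredient. We shall apply it with $q=30$.

\begin{theorem}[Jafari \cite{Jafari}]\label{thm:jafari}
Let $q\ge2$, let $H$ have $q$ edge-disjoint spanning trees, and let $p:V(H)\to\Z$ satisfy $\sum_v p(v)\equiv|E(H)|\pmod q$. Then $H$ has an orientation with $d^+(v)\equiv p(v)\pmod q$ for all $v$.
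\end{theorem}

Digraphs may have parallel arcs but have no loops. Let $\rho_D(X)$, or simply $\rho(X)$, be the number of arcs of $D$ entering $X$. To \emph{split off} two arcs $us$ and $sv$ is to replace them by a new arc $uv$, which is discarded if $u=v$. The following lemma is a rooted form of a splitting theorem of Bang-Jensen, Frank and Jackson \cite{BFJ}. We include a proof of the version we need.

\begin{lemma}\label{lem:split}
Let $D$ be a digraph whose vertex set is the disjoint union of $\{z\}$, $S$ and $T$. Suppose that each vertex of $S$ has equal indegree and outdegree, and that
\begin{equation}\label{eq:rooted}
 \rho(Y)\ge q\qquad\text{for every }Y\subseteq S\cup T\text{ with }Y\cap T\ne\varnothing,
\end{equation}
where $q$ is a positive integer. Then all vertices of $S$ can be made isolated by splitting off pairs of arcs at vertices of $S$, in such a way that \eqref{eq:rooted} still holds.
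\end{lemma}

\begin{proof}
Splitting off reduces the number of arcs and keeps the vertices of $S$ balanced. It therefore suffices to show that, for an arc $sv$ with $s\in S$, some arc $us$ can be split off with it without violating \eqref{eq:rooted}.

Call a set $Y$ as in \eqref{eq:rooted} \emph{tight} if $\rho(Y)=q$. Let $\mathcal A$ be the family of tight sets containing $v$ but not $s$, and $\mathcal B$ the family of tight sets containing $s$ but not $v$. Splitting off $us$ and $sv$ lowers $\rho(Y)$ by one if $Y$ separates $s$ from both $u$ and $v$, and leaves it unchanged otherwise. So we need an in-neighbor $u$ of $s$ that lies in no member of $\mathcal A$ and in every member of $\mathcal B$.

Counting the contribution of each arc gives, for all vertex sets $X$ and $Y$,
\begin{align}
 \rho(X)+\rho(Y)&=\rho(X\cap Y)+\rho(X\cup Y)+e(X\setminus Y,Y\setminus X),\label{eq:sub}\\
 \rho(X)+\rho(Y)&=\rho(X\setminus Y)+\rho(Y\setminus X)+e(X\cap Y,(X\cup Y)^c)\notag\\
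 &\qquad+\bigl[\rho(X\cap Y)-\rho((X\cap Y)^c)\bigr].\label{eq:posi}
\end{align}
Let $X$ and $Y$ be tight. If $X\cap Y\subseteq S$, then the bracket in \eqref{eq:posi} vanishes, and both $X\setminus Y$ and $Y\setminus X$ meet $T$. Hence \eqref{eq:rooted}, \eqref{eq:sub} and \eqref{eq:posi} leave two possibilities:
\begin{enumerate}[(a)]
\item $X\cap Y$ meets $T$, the sets $X\cap Y$ and $X\cup Y$ are tight, and $e(X\setminus Y,Y\setminus X)=0$;
\item $X\cap Y\subseteq S$, the sets $X\setminus Y$ and $Y\setminus X$ are tight, and $e(X\cap Y,(X\cup Y)^c)=0$.
\end{enumerate}
If $X$ and $Y$ are both in $\mathcal A$ or both in $\mathcal B$, the arc $sv$ rules out (b). Thus each family is closed under union and intersection. If $X\in\mathcal A$ and $Y\in\mathcal B$, the arc $sv$ rules out (a), and so $Y\setminus X\in\mathcal B$.

Suppose that $\mathcal B\ne\varnothing$, and let $B$ be the intersection of its members. Then $B\in\mathcal B$, and $B$ is disjoint from every member of $\mathcal A$. If no in-neighbor of $s$ were in $B$, then $\rho(B\setminus\{s\})\le q-1$, because $s$ is balanced and the arc $sv$ leaves $B$. This contradicts \eqref{eq:rooted}, so we can choose $u\in B$.

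Suppose next that $\mathcal B=\varnothing$ and $\mathcal A\ne\varnothing$, and let $A\in\mathcal A$ be the union of the members of $\mathcal A$. If all in-neighbors of $s$ were in $A$, then $\rho(A\cup\{s\})\le q-1$. So we can choose $u\notin A$. If both families are empty, any in-neighbor of $s$ will do.
\end{proof}

\subsection{Deriving Theorems \ref{thm:678}, \ref{thm:essential} and \ref{thm:structure} from the Extension Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By Theorem~\ref{thm:ltwz}, we may assume that $d(X)\in\{4,5\}$ for some set $X$. Orient the edges between $X$ and $X^c$ so that the number leaving $X$ minus the number entering $X$ is $\sum_{v\in X}\beta(v)$ modulo $3$. This is a valid preorientation at the contracted vertex of $G/X$, and also at that of $G/X^c$. By Proposition~\ref{prop:basic}, Theorem~\ref{thm:extension} applies to both graphs. The two extensions agree on the cut, and together they form a $\beta$-orientation of $G$. Finally, the zero boundary is always admissible, and in a $5$-edge-connected graph every boundary is admissible.
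\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:678} and~\ref{thm:essential}]
A $4$-edge-connected graph $G$ without a nowhere-zero $3$-flow has a bad pair $(X,Y)$ by Theorem~\ref{thm:structure}. As $G[X\cup Y]$ is connected, $e(X,Y)\ge1$. From $7\le d(X\cup Y)=5+d(Y)-2e(X,Y)$ we obtain
\[
 \bigl(d(Y),\,d(X\cup Y)\bigr)\in\{(4,7),\ (5,8),\ (6,7),\ (6,9),\ (7,8),\ (7,10)\}.
\]
The second entry is the size of an essential edge-cut and lies between $7$ and $10$, which proves Theorem~\ref{thm:essential}. The first entry is the size of an edge-cut by Proposition~\ref{prop:basic}(i). Each pair in the list contains $6$, $7$ or $8$, which proves Theorem~\ref{thm:678}.
\end{proof}

\section{Proof of the Extension Theorem}\label{sec:extension}

Suppose that Theorem~\ref{thm:extension} fails. Choose a counterexample, consisting of $G$, $\beta$, $z$ and a preorientation at $z$, with as few vertices as possible. Put $W=V(G)\setminus\{z\}$. Then $|W|\ge2$, since otherwise the preorientation is already a $\beta$-orientation. By Proposition~\ref{prop:basic}(i), $G[W]$ is connected.

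\begin{claim}\label{cl:small}
If $X\subsetneq W$ and $|X|\ge2$, then $d(X)\ge6$.
\end{claim}

\begin{claimproof}
Suppose that $d(X)\le5$. By Proposition~\ref{prop:basic}, both $G/X$ and $G/X^c$ are $4$-edge-connected, have no bad pair, and inherit admissible boundaries. Both have fewer vertices than $G$. By minimality, the preorientation at $z$ extends to $G/X$. The resulting directions of the edges between $X$ and $X^c$ form a valid preorientation at the contracted vertex of $G/X^c$, which has degree $4$ or $5$. By minimality again, it extends to $G/X^c$. The two orientations combine to an extension in $G$, a contradiction.
\end{claimproof}

\begin{claim}\label{cl:simple}
The graph $G[W]$ is simple.
\end{claim}

\begin{claimproof}
If $u,v\in W$ and $e(u,v)\ge2$, then the preorientation extends to $G/\{u,v\}$ by Proposition~\ref{prop:basic}(ii) and minimality. It then extends to $G$ by Proposition~\ref{prop:basic}(iii).
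\end{claimproof}

Let $L$ be the set of vertices of $W$ that have degree $5$ in $G$.

\begin{claim}\label{cl:eight}
If $x\in L$, $Y\subseteq W\setminus\{x\}$ and $1\le e(x,Y)\le2$, then $d(Y)\ge8$. In particular, every neighbor of $x$ in $W$ has degree at least $8$.
\end{claim}

\begin{claimproof}
Suppose that $d(Y)\le7$. Then $G[Y]$ is connected, and hence so is $G[Y\cup\{x\}]$. Put $Z=(Y\cup\{x\})^c$. This set contains $z$, and
\begin{equation}\label{eq:Z}
 d(Z)=d(Y)+5-2e(x,Y)\le10.
\end{equation}

We first show that $G[Z]$ is connected. If not, let $C$ be the vertex set of a component avoiding $z$. Then $4\le d(C)\le d(Z)-4\le6$. Put $a=e(x,C)$ and $b=e(Y,C)$, so that $d(C)=a+b$. Claim~\ref{cl:small} applies to $C\cup\{x\}$ and to $C\cup Y$, and gives
\[
 5-a+b\ge6\qquad\text{and}\qquad d(Y)+a-b\ge6.
\]
Since $d(Y)\le7$, we get $b=a+1$. Thus $d(C)=5$ and $a=2$. By Claim~\ref{cl:small}, $C$ is a single vertex. It is joined to $x$ by two edges, contrary to Claim~\ref{cl:simple}.

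Hence $Y\cup\{x\}$ and $Z$ are the shores of an edge-cut. If $d(Z)\ge7$, then $Z\ne\{z\}$, so this cut is essential and $(\{x\},Y)$ is a bad pair. Therefore $d(Z)\le6$. As $d(Y)\ge4$, equation \eqref{eq:Z} forces $e(x,Y)=2$ and $d(Y)\le5$. Now $Y$ is a single vertex by Claim~\ref{cl:small}, which again contradicts Claim~\ref{cl:simple}.

The last assertion is the case $|Y|=1$.
\end{claimproof}

Let $w$ be a vertex of $W$ whose degree in $G$ is maximum. Each vertex of $L$ has a neighbor in $W$, so $w\notin L$ by Claim~\ref{cl:eight}. Define
\[
 S=\{v\in W\setminus\{w\}:d(v)=4\},\qquad T=W\setminus S.
\]
Let $10G$ be obtained from $G$ by replacing every edge with ten parallel copies. We orient $10G$ as follows, without regard to the preorientation.
\begin{itemize}
\item If an edge has an end $x\in L$, direct six of its copies toward $x$ and four away from $x$.
\item For any other edge, direct five copies each way.
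\end{itemize}
By Claim~\ref{cl:eight}, no edge joins $L$ to $L\cup S$. Hence the rule is unambiguous, and each vertex of $S$ has indegree and outdegree $20$. The outdegree of $z$ is at most $6d(z)\le30$. Add \emph{auxiliary} arcs from $z$ to $w$ until it is exactly $30$, and call the resulting digraph $D$.

\begin{claim}\label{cl:thirty}
Every set $Y\subseteq W$ that meets $T$ satisfies $\rho_D(Y)\ge30$.
\end{claim}

\begin{claimproof}
Let $Y$ be a maximal set for which this fails. Then $Y\ne W$, as $\rho_D(W)=30$. Consider a vertex $x\in L\setminus Y$ and put $j=e(x,Y)$, counted in $G$. No auxiliary arc enters $x$, so
\[
 \rho_D(Y\cup\{x\})=\rho_D(Y)-4j+6(5-j)=\rho_D(Y)+30-10j.
\]
The maximality of $Y$ gives $j\le2$. If $j\ge1$, then Claim~\ref{cl:eight} gives $\rho_D(Y)\ge4d(Y)\ge32$, a contradiction.

So no vertex of $L\setminus Y$ has a neighbor in $Y$, and hence $\rho_D(Y)\ge5d(Y)$. It follows that $d(Y)\le5$, and by Claim~\ref{cl:small}, $Y=\{y\}$ for some $y\in T$. If $d(y)=5$, then $\rho_D(Y)=30$. If $d(y)=4$, then $y=w$, so all vertices of $W$ have degree $4$, and $d(z)=4$ by parity. In this case there are ten auxiliary arcs, and again $\rho_D(Y)=30$. Both cases contradict the choice of $Y$.
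\end{claimproof}

Apply Lemma~\ref{lem:split} with $q=30$ and delete $S$. We obtain a digraph $D^*$ on $T\cup\{z\}$ such that
\begin{equation}\label{eq:star}
 \rho_{D^*}(Y)\ge30\qquad\text{for all nonempty }Y\subseteq T.
\end{equation}
The auxiliary arcs do not meet $S$ and are not affected. The splittings partition the edges of $10G$ into open trails, one for each non-auxiliary arc of $D^*$, and closed trails, one for each discarded loop. An open trail has two distinct ends in $T\cup\{z\}$, and all its internal vertices lie in $S$.

By \eqref{eq:star} with $Y=T$, the outdegree of $z$ in $D^*$ is still $30$. So no loop at $z$ was discarded, and no closed trail contains $z$. Let $H$ be the underlying undirected graph of $D^*-z$.

\begin{claim}\label{cl:trees}
The graph $H$ has $30$ edge-disjoint spanning trees.
\end{claim}

\begin{claimproof}
Let $\mathcal P$ be a partition of $T$. By \eqref{eq:star}, the number of edges of $H$ between different parts is
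\[
 \sum_{Y\in\mathcal P}\rho_{D^*}(Y)-30\ge30(|\mathcal P|-1).
\]
The claim follows from Theorem~\ref{thm:nwt}.
\end{claimproof}

From now on we forget the directions in $D$ and keep only the trails. Choose integers $\pi(v)$ with $2\pi(v)-d(v)\equiv\beta(v)\pmod3$ for all $v\in V(G)$. An orientation of $G$ is a $\beta$-orientation exactly when its outdegrees are congruent to $\pi$ modulo $3$. Summing the congruences gives
\begin{equation}\label{eq:pi}
 \sum_{v\in V(G)}\pi(v)\equiv|E(G)|\pmod3.
\end{equation}
We may take $\pi(z)$ to be the outdegree of $z$ in the preorientation. Since $\beta$ is admissible, we may also take $\pi(s)=2$ for all $s\in S$.

\begin{claim}\label{cl:tenfold}
The graph $10G$ has an orientation in which all copies of the edges at $z$ follow the preorientation, and $d^+(v)\equiv10\pi(v)\pmod{30}$ for all $v$.
\end{claim}

\begin{claimproof}
We make each trail a directed trail, in one of its two directions. Then every $s\in S$ gets outdegree $20=10\pi(s)$. A trail through $z$ is open and has exactly one edge at $z$. Direct it so that this edge follows the preorientation. Then $z$ gets outdegree $10\pi(z)$. Direct each closed trail either way. For $v\in T$, let $a(v)$ be the number of edges directed away from $v$ so far.

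The remaining trails correspond to the edges of $H$. An orientation of $H$ directs them, and gives each $v\in T$ outdegree $a(v)+d_H^+(v)$ in $10G$. Summing all outdegrees, for any one orientation of $H$, shows that
\[
 10|E(G)|=\sum_{v\in S\cup\{z\}}10\pi(v)+\sum_{v\in T}a(v)+|E(H)|.
\]
By \eqref{eq:pi}, the function $p=10\pi-a$ on $T$ therefore has sum congruent to $|E(H)|$ modulo $30$. By Claim~\ref{cl:trees} and Theorem~\ref{thm:jafari}, or trivially if $|T|=1$, the graph $H$ has an orientation with $d_H^+\equiv p\pmod{30}$. This gives the required orientation of $10G$.
\end{claimproof}

Write the outdegree of $v$ in this orientation as $10m(v)$, where $m(v)$ is an integer congruent to $\pi(v)$ modulo $3$. For $v\in W$, let $r(v)$ be the number of edges of $G$ preoriented from $v$ to $z$. In $10G-z$, the outdegree of $v$ is $10(m(v)-r(v))$. Hence the function $10(m-r)$ satisfies the conditions of Theorem~\ref{thm:hakimi} in $10G-z$. Dividing by $10$, we see that $m-r$ satisfies them in $G-z$.

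So $G-z$ has an orientation with outdegrees $m-r$. Together with the preorientation at $z$, it is a $\beta$-orientation of $G$. This contradiction proves Theorem~\ref{thm:extension}.\qed

\section{Graphs with vertices of degree three}\label{sec:cubic}

A $2$-edge-connected graph is \emph{$3$-flow-critical} if it has no nowhere-zero $3$-flow, but the contraction of any edge yields a graph that has one. Every $2$-edge-connected graph without such a flow can be contracted to a $3$-flow-critical graph. A $3$-flow-critical graph is simple by Proposition~\ref{prop:basic}(iii). It has minimum degree at least $3$, since suppressing a vertex of degree $2$ does not affect the existence of a flow. We need two more results.

\begin{theorem}[Jafari {\cite[Section 10 and Appendix B]{Jafari}}]\label{thm:density}
A $3$-flow-critical graph on $n\ge5$ vertices has at most $3n-7$ edges.
\end{theorem}

\begin{theorem}[Mader \cite{Mader}]\label{thm:mader}
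Let $s$ be a vertex of degree $4$ with four distinct neighbors in a $3$-edge-connected graph $G$. Then the neighbors can be labeled $u_1,u_2,u_3,u_4$ so that the graph $G'$ obtained from $G-s$ by adding new edges $u_1u_2$ and $u_3u_4$ satisfies $\lambda_{G'}(u,v)=\lambda_G(u,v)$ for all distinct $u,v\in V(G')$.
\end{theorem}

We say that $G'$ is obtained by \emph{lifting} $s$. A nowhere-zero $3$-flow of $G'$ gives one of $G$.

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
The graph $K_{3,k-1}^+$ shows that the bound cannot be raised. Suppose that $G$ is a counterexample to the first assertion, and contract it to a $3$-flow-critical graph $G_0$. Then $G_0$ is essentially $k$-edge-connected and has at least four vertices. A vertex of degree $3$ in $G_0$ corresponds to a shore of a $3$-edge-cut of $G$, by Proposition~\ref{prop:basic}(i). This cut is not essential and its other shore has at least three vertices, so the first shore is a single vertex. Thus $G_0$ is also a counterexample, and we may assume that $G=G_0$.

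A minimum set of edges separating two vertices $u$ and $v$ is an edge-cut. If its size is less than $k$, then one of its shores is $\{u\}$ or $\{v\}$. Hence
\begin{equation}\label{eq:lambda}
 \lambda_G(u,v)\ge\min\{d(u),d(v),k\}.
\end{equation}
In particular, $G$ is $3$-edge-connected. If $uv$ is an edge, then $G-\{u,v\}$ has a component containing an edge, as $G$ is simple with minimum degree at least $3$. The edges leaving this component form an essential edge-cut of size at most $d(u)+d(v)-2$. Therefore
\begin{equation}\label{eq:ore}
 d(u)+d(v)\ge k+2\qquad\text{for all }uv\in E(G).
\end{equation}
So the vertices of degree at most $5$ form an independent set. Lift the vertices of degree $4$ one at a time by Theorem~\ref{thm:mader}. The resulting graph $J$ has no nowhere-zero $3$-flow. Its vertices have the same degrees and local edge-connectivities as in $G$, and those of degree $3$ or $5$ have the same neighbors.

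Contract $J$ to a $3$-flow-critical graph $Q$, and regard the vertices of $Q$ as connected vertex sets of $J$. Call a vertex of $Q$ \emph{large} if it contains a vertex of $J$ of degree at least $6$, and \emph{small} otherwise. A small vertex is a single vertex of $J$ of degree $3$ or $5$, and all its neighbors are large. Since $Q$ is simple with minimum degree at least $3$, there are at least two large vertices. By \eqref{eq:lambda},
\begin{equation}\label{eq:large}
 \lambda_Q(U,U')\ge6\qquad\text{for all distinct large vertices }U,U'.
\end{equation}
Thus large vertices have degree at least $6$ in $Q$, and $|V(Q)|\ge7$.

Let $U$ be adjacent in $Q$ to a small vertex $x$ of degree $i\in\{3,5\}$, and let $U'$ be another neighbor of $x$. By \eqref{eq:ore}, each of $U$ and $U'$ contains a vertex of degree at least $k+2-i$. Hence \eqref{eq:lambda} gives
\begin{equation}\label{eq:neighbor}
 d_Q(U)\ge k+2-i.
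\end{equation}

Let $B$ be the set of vertices of degree $3$ in $Q$, so that $|B|\le k-2$, and let $A$ be the set of their neighbors. Put
\[
 M=\sum_{U\in A}d_{Q-B}(U)=\sum_{U\in A}d_Q(U)-3|B|.
\]
Give each vertex $U$ of $Q$ the charge $d_Q(U)-6$. By Theorem~\ref{thm:density}, the total charge is at most $-14$. Let each large vertex send $1$ to each neighbor of degree $3$, and $1/5$ to each neighbor of degree $5$. Every small vertex ends with charge $0$. A large vertex outside $A$ ends with nonnegative charge, because by \eqref{eq:neighbor} it has degree at least $8$ if it sends anything. A vertex $U\in A$ ends with at least $\frac45d_{Q-B}(U)-6$. Consequently,
\begin{equation}\label{eq:charge}
 \tfrac45M-6|A|\le-14.
\end{equation}
In particular $A\ne\varnothing$, and so $|A|\ge3$. By \eqref{eq:neighbor},
\[
 M\ge|A|(k-1)-3(k-2)=(|A|-3)(k-1)+3\ge10|A|-27.
\]
Substituting this in \eqref{eq:charge} gives $|A|\le19/5$. Hence $|A|=3$, and then $M\le5$.

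At most five edges leave $A\cup B$, so by \eqref{eq:large} all large vertices lie in $A$. A vertex of degree $5$ would need five large neighbors, and thus $V(Q)=A\cup B$. Each $U\in A$ has degree at least $k-1>|B|$, so it has a neighbor in $A$. As $M\le5$, the graph $Q[A]$ is a path with two edges. Moreover, every vertex of $B$ is adjacent to all of $A$, and $|B|\ge k-3\ge2$.

Direct both edges of the path away from its middle vertex. They contribute $-1$ modulo $3$ to $d^+-d^-$ at each vertex of $A$. Choose $j\in\{0,1,2\}$ with $2j-|B|\equiv1\pmod3$, and make $j$ vertices of $B$ sinks and the others sources. This is a modulo $3$-orientation of $Q$, a contradiction.
\end{proof}

\section{Remarks}\label{sec:remarks}

The bound $k-2$ in Theorem~\ref{thm:cubic} is sharp. We make no such claim for the constants $8$ and $11$, since Conjecture~\ref{conj:tutte}, which we have not settled, predicts that no size above $3$ has to be forbidden. Both constants do mark the limit of the counting used here.

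If size $8$ were allowed in Theorem~\ref{thm:678}, the theorem would cover all $5$-regular, essentially $8$-edge-connected graphs. These have only $5n/2$ edges on $n$ vertices. Essential $10$-edge-connectivity allows vertices of degrees $5$ and $7$ to be adjacent, and a bipartite graph with these degrees on its two sides has $35n/12$ edges. For $n>36$, graphs of either kind have too few edges for three edge-disjoint spanning trees, and they have no vertex of even degree to remove. The following case, in which the edges around two adjacent vertices of degree $5$ are still too few to form an essential edge-cut, seems a natural next step.

\begin{problem}
Does every $4$-edge-connected, essentially $9$-edge-connected graph have a nowhere-zero $3$-flow?
\end{problem}

Li and Li \cite{LiLi} also asked whether large essential edge-connectivity makes a $4$-edge-connected graph $\Z_3$-connected. The combination of \cite{Jafari} and \cite{LaiLi} mentioned in the introduction answers this with the constant $14$. With the constant $11$, Theorem~\ref{thm:structure} realizes every boundary that vanishes at the vertices of degree $4$. We do not know whether this restriction can be removed.

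\appendix
\section{A short proof of Theorem \ref{thm:jafari}}\label{app}

Since Theorem~\ref{thm:jafari} is very recent, we include a proof. With it, Theorems~\ref{thm:678}, \ref{thm:essential}, \ref{thm:structure} and~\ref{thm:extension} rest only on long-established results. We claim no novelty here; see \cite{Jafari}, and \cite{Naserasr} for a related argument through electrical networks.

\begin{proof}[Proof of Theorem~\ref{thm:jafari}]
Assume that $|V(H)|\ge2$. After orienting the edges outside the $q$ trees arbitrarily and adjusting $p$, we may assume that $E=E(H)$ is the disjoint union of $q$ spanning trees. For $t\in\R^E$, put
\[
 F(t)=\log\sum_{B}\exp\Bigl(\sum_{e\in B}t_e\Bigr)-\frac1q\sum_{e\in E}t_e,
\]
where $B$ ranges over the edge sets of all spanning trees. One of the $q$ given trees has $t$-weight at least $\frac1q\sum_e t_e$, so $F\ge0$. For $\eta>0$, a minimizer $t$ of $F(t)+\eta|t|^2$ satisfies $|\nabla F(t)|=2\eta|t|\le2\sqrt{\eta F(0)}$. Hence we can fix $t$ with $|\nabla F(t)|\le\varepsilon$, where $\varepsilon=1/(q|E|)$.

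Give each edge $e$ the conductance $c_e=\exp(t_e)$, and let $\Lambda$ be the weighted Laplacian. It is positive definite on the space of vectors in $\R^{V(H)}$ with sum zero, so $\langle x,y\rangle=x^{\mathsf T}\Lambda^{-1}y$ is an inner product on that space. For $e=uv$, put $a_e=\mathbf 1_u-\mathbf 1_v$, so that $\Lambda=\sum_e c_ea_ea_e^{\mathsf T}$. Differentiating the weighted matrix-tree theorem gives
\[
 c_e\langle a_e,a_e\rangle=\frac1q+\frac{\partial F}{\partial t_e}\le\frac1q+\varepsilon.
\]

Among the integer vectors $m\equiv p\pmod q$ with sum $|E|$, choose one for which $x=m-\frac12d_H$ has minimum norm. Comparing $x$ with $x\pm qa_e$ gives $|\langle x,a_e\rangle|\le\frac q2\langle a_e,a_e\rangle$. Therefore every coefficient in the expansion $x=\sum_e c_e\langle x,a_e\rangle a_e$ has absolute value at most $(1+q\varepsilon)/2$. For each $X\subseteq V(H)$, it follows that
\[
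 \sum_{v\in X}m(v)-|E(H[X])|=\sum_{v\in X}x(v)+\frac{d_H(X)}2\ge-\frac{q\varepsilon}{2}\,d_H(X)\ge-\frac12.
\]
The left side is an integer, so it is nonnegative. By Theorem~\ref{thm:hakimi}, $H$ has an orientation with outdegrees $m$.
\end{proof}

\end{document}
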